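# Ballistic aggregation: all factorized self-similar states and the domain of attraction of the Airy solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homogeneous ergodic self-similar states of the one-dimensional sticky gas for which the kinetic hierarchy closes are classified. They are all generated by stable noise. The possible growth exponents are $2/3\le\alpha<1$ and $\alpha>1$, and the Airy solution is the only one with $\alpha=2/3$. Among discrete initial conditions that preserve the closure, the mass distribution tends to the Airy law if and only if the momenta are attracted to the Gaussian law. Convergence of the number densities is proved for every stable index in $(1,2]$. When a cluster can have exactly zero momentum, a finite and explicit fraction of the aggregates remains microscopic.

## I. INTRODUCTION

In ballistic aggregation, point particles move freely on a line and merge on contact, conserving mass and momentum [1,2]. Frachebourg, Martin and Piasecki [3] showed that the hierarchy for the nearest neighbour densities $\mu_k$ reduces to two equations when the state factorizes. Starting from a lattice of equal masses with Maxwellian velocities, they obtained one self-similar factorized solution. Its masses grow like $t^{2/3}$, and it coincides with the shock statistics of the Burgers equation with white noise data [4,5]. Its mass density at $t=1$ is

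$$
\nu_\beta(M)=\beta M\sum_{k\ge1}e^{-c\omega_kM}\int_{-i\infty}^{i\infty}\frac{dw}{2\pi i}\,\frac{e^{-cMw}}{{\rm Ai}^2(w)},\qquad c=(\beta/2)^{1/3},\tag{1}
$$

where $\beta$ is the inverse temperature and the $-\omega_k$ are the zeros of Ai. We call it the Airy solution.

That work left two questions about scaling open. The reduced equations are formally compatible with any growth law $t^\alpha$: which exponents actually occur? And which initial states lead to (1)?

The closure is now understood as a Markov property of the Burgers velocity field [6–8]. Menon and Srinivasan [7] proved this property for Lévy potentials with one-sided jumps, and pointed out that the stable ones should give self-similar solutions of the kinetic equation. Bertoin [9] determined when stable noise produces discrete shocks. Giraud and Abramson [10] found regenerative structures in solutions with Lévy noise. All these works start from a given noise, and so do not exclude other solutions.

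A classification with exact domains of attraction is due to Menon and Pego [11], and it is the model for ours. It concerns a different class, in which the velocity itself has independent increments and the kinetics reduces to Smoluchowski's equation. The Airy solution is not in that class.

For independent velocities, invariance principles give convergence of the velocity field (see e.g. [12]). They do not control the densities $\mu_k$, in which a microscopic aggregate counts as much as a large one. The total number of aggregates has been analysed in the language of monotone estimation, for Gaussian errors [13] and for the Grenander estimator [14].

This paper proves the classification, the convergence of the $\mu_k$, and the necessity of the Gaussian domain of attraction. Sections II and III describe the states and identify the discrete initial conditions that factorize. Section IV classifies the self-similar solutions, with no assumption on moments or on the initial data (Theorem 1). Section V gives the long time limit of the number densities (Theorem 2). Section VI shows that convergence of the mass distribution alone to (1) forces the Gaussian domain of attraction (Theorem 3). Three technical lemmas are proved in the appendices.

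## II. STATES OF THE GAS

We set the mass density equal to 1. An initial condition is a lower semicontinuous potential $\psi:\mathbb R\to\mathbb R\cup\{+\infty\}$, defined up to a constant, whose increments are momenta. Two cases will be needed.

- In a *discrete gas*, particles $(m_j,p_j)$ sit at the centres of contiguous cells of lengths $m_j>0$. The potential is finite only at the cell boundaries and increases by $p_j$ across cell $j$. The lattice of [3] has constant $m_j$.
- The gas *generated by* a two-sided Lévy process $Z$ has $\psi(y)=\min(Z(y-),Z(y))$.

Let $h_t$ be the greatest convex minorant of $\psi(y)+y^2/2t$. An *evolution* is a random $\psi$, invariant and ergodic under translations, such that for each $t>0$ the graph of $h_t$ is almost surely a polygonal line with corners $y_j\to\pm\infty$, $j\in\mathbb Z$. We call the $y_j$ *cuts*. By the centre of mass construction [2,3], the sides of $h_t$ are the aggregates:

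$$
M_j=y_j-y_{j-1},\qquad P_j=M_jV_j=\psi(y_j)-\psi(y_{j-1}),\qquad X_j=\tfrac12(y_{j-1}+y_j)+tV_j .\tag{2}
$$

The slope of side $j$ is $X_j/t$. With $Y_j^\pm=tV_j\pm M_j/2$, neighbours satisfy $X_{j+1}-X_j=Y^+_{j+1}-Y^-_j$.

The associated Burgers potential and velocity are

$$
\Psi(x,t)=\min_y\Big[\psi(y)+\frac{(x-y)^2}{2t}\Big],\qquad u=\partial_x\Psi .\tag{3}
$$

In the void $(X_j,X_{j+1})$ one has $u=(x-y_j)/t$, and $u$ jumps down at each aggregate. Moreover $\Psi(\cdot,t)$ increases to $\psi$ as $t\downarrow0$. Every entropy solution defined for all $t>0$ has the form (3), with $\psi$ equal to this limit, so the use of a potential is no restriction.

For a point $y$ where $\psi$ is finite, put

$$
a=\sup_{s<0}\Big[\frac{\psi(y+s)-\psi(y)}{s}+\frac{s}{2t}\Big],\qquad b=\inf_{s>0}\Big[\frac{\psi(y+s)-\psi(y)}{s}+\frac{s}{2t}\Big].\tag{4}
$$

The point is a cut exactly when $a<b$. In particular, a cut was a cut at all earlier times. At $y_j$ one has $ta=Y_j^-$ and $tb=Y_{j+1}^+$, so $u$ rises from $a$ to $b$ across the corresponding void.

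Let $L$ and $R$ be the sequences of pairs $(M,P)$ to the left and to the right of a cut. Then $a$ and $L$ depend only on the increments of $\psi$ to the left, and $b$ and $R$ only on those to the right. Let $Q_t(dL,dR)$ be the mean number of cuts per unit length with given $L$ and $R$. The densities $\mu_k$ are its marginals.

The origin has velocity $v$ when there is a cut at $-tv$ with $a\le v<b$. Hence

$$
\mathbb P(u(0,t)\in dv)=t\,Q_t(a<v<b)\,dv,\qquad Q_t(a<v,\ b>w)\le\frac1{t(w-v)}\quad(v<w).\tag{5}
$$

## III. FACTORIZED STATES

**Definition.** An evolution is *factorized* if, for all $t>0$ and $v<w$, the restriction of $Q_t$ to the rectangle $\{a<v\}\times\{b>w\}$ is the product of a measure in $L$ and a measure in $R$.

By the argument leading to (5), this holds whenever $u(\cdot,t)$ is a Markov process, as in [6–8].

It also holds for the differentiable solutions of the reduced hierarchy in Section IV of [3]. There the aggregates form a Markov chain with kernel

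$$
\mu(2|1)=\theta(X_2-X_1)\,\delta(X_2-X_1-Y_2^++Y)\,\bar\mu(M_2,P_2,Y),\qquad Y=Y_1^- .
$$

In the equation for $\mu(2|1)$ at $X_2>X_1$, the velocity $V_1$ appears at fixed $Y$ in only two places. Free streaming gives $V_1\partial_Y\bar\mu$. The collision rate of aggregate 1 with its right neighbour gives $V_1\kappa(Y)\bar\mu$, where $\kappa(Y)=\int dM\,dP\,\delta(Y^+-Y)\bar\mu(M,P,Y)$.

Since $V_1=(Y+M_1/2)/t$ varies with $M_1$, these two terms must balance. Thus $\partial_Y\bar\mu=\kappa\bar\mu$ for $Y<Y_2^+$, and $\bar\mu$ is a function of $(M_2,P_2)$ times a function of $Y$. Consequently $Q_t$ is $\theta(b-a)$ times a product measure.

**Proposition.** *The evolution of a discrete gas with finite number density is factorized if and only if the pairs $(m_j,p_j)$ are independent and identically distributed (i.i.d.).*

Here the pairs are viewed from a typical cell boundary (the Palm law). Viewed from a fixed point, the cell covering that point is weighted by its length and nothing else changes. The two laws of the sequence are mutually absolutely continuous, so tightness under one implies tightness under the other. We use this below without further mention.

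*Proof.* Sufficiency follows from (4). Conversely, as $t\to0$, we have $a\to-\infty$ and $b\to+\infty$ at every cell boundary. Any fixed number of aggregates on either side then eventually coincide with the initial particles. The product property passes to the limit. A stationary sequence whose past and future are independent is i.i.d. ∎

The next lemma finds a random walk inside any factorized state. Points of zero velocity were used in a similar way in [10], for Lévy potentials.

**Lemma 1.** *In a factorized evolution, write $\Psi=\Psi(\cdot,1)$. There is a stationary point process $(x_k)$ such that, under its Palm law, the pairs $(x_{k+1}-x_k,\ \Psi(x_{k+1})-\Psi(x_k))$ are i.i.d. and $\ell=\mathbb E(x_1-x_0)<\infty$. On each $[x_k,x_{k+1}]$, the minimum of $\Psi$ is attained at an endpoint.*

*Proof.* Fix $v$ and set $q(\epsilon,\epsilon')=Q_1(a<v-\epsilon,\ b>v+\epsilon')$. For $0<\epsilon'<\epsilon$, factorization and (5) give

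$$
q(\epsilon',\epsilon')\,q(\epsilon,\epsilon)=q(\epsilon',\epsilon)\,q(\epsilon,\epsilon')\le\epsilon^{-2}.
$$

Letting $\epsilon'\to0$ shows that $Q_1$ restricted to $\{a<v<b\}$ is finite. It is a product measure, being an increasing limit of such measures.

Suppose it is nonzero. By ergodicity, the points $x_k$ where $u$ crosses $v$ upwards form an almost surely nonempty point process of finite intensity. Under its Palm law the sequence of cycles is stationary, and its past and future are independent. The cycles are therefore i.i.d.

The local minima of $\Psi$ are exactly the upward crossings of 0. If $Q_1(a<0<b)>0$, take $v=0$. Otherwise $\Psi$ has no local minimum, and any $v$ with $Q_1(a<v<b)>0$ will do. ∎

## IV. SELF-SIMILAR SOLUTIONS

An evolution is *self-similar* with exponent $\alpha>0$ if, for each $t$, the process $u(x,t)$ has the law of $t^{\alpha-1}u(t^{-\alpha}x,1)$. This is the scaling of Section VI of [3].

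**Theorem 1.** *The self-similar factorized evolutions are exactly those generated by a nondegenerate strictly stable process $Z$ of index $\gamma$, where either*

*(i) $1<\gamma\le2$, or*

*(ii) $1/2<\gamma<1$ and $Z$ is monotone.*

*Their exponent is $\alpha=\gamma/(2\gamma-1)$.*

Up to a change of scale, the list is as follows.

| Exponent | Factorized self-similar evolutions |
|---|---|
| $0<\alpha<2/3$ | none |
| $\alpha=2/3$ | the Airy solution only |
| $2/3<\alpha<1$ | one for each skewness of $Z$ |
| $\alpha=1$ | none |
| $\alpha>1$ | two, mirror images of each other |

We use Bertoin's theorem [9]. For strictly stable $Z$ with $1/2<\gamma\le2$, the minorant $h_t$ is polygonal in cases (i) and (ii). In all other cases there are Lagrangian regular points and it is not polygonal.

We also need a compactness criterion, proved in Appendix A. It involves only minima, which are all that the dynamics retains of the potential.

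**Lemma 2.** *Consider a family of two-sided random walks $W_k$ with $W_0=0$, and integers $n\to\infty$; the step law may vary with $n$. Set $U^+=\min_{0\le k\le Kn}W_k$ and $U^-=\min_{-Kn\le k\le0}W_k$. Suppose that for every $\epsilon>0$ there are an integer $K\ge1$ and a constant $C$ with*

$$
\limsup\ \mathbb P(|U^+-U^-|>C)<\epsilon .
$$

*Then every sequence in the family has a subsequence along which $W_{[ns]}$ converges in law to a Lévy process, in the Skorokhod topology.*

**Proof of Theorem 1**

*Necessity.* We follow the evolution back to $t=0$. Define $\Psi_t(x)=t^{2\alpha-1}\Psi(t^{-\alpha}x,1)$. Up to an additive constant, it has the law of $\Psi(\cdot,t)$. With the notation of Lemma 1, put

$$
W_k=t^{2\alpha-1}[\Psi(x_k)-\Psi(x_0)],\qquad n=[t^{-\alpha}/\ell].
$$

By that lemma, $U^\pm$ are, up to a common constant, the minima of $\Psi_t$ between $t^\alpha x_0$ and $t^\alpha x_{\pm Kn}$. These endpoints tend to $0$ and $\pm K$. So, with probability tending to one,

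$$
|U^+-U^-|\le\max\Big(\min_{[1,K-1]}\Psi_t,\ \min_{[1-K,-1]}\Psi_t\Big)-\min_{[-K-1,K+1]}\Psi_t .\tag{6}
$$

For each compact interval $I$, $\min_I\Psi(\cdot,t)$ increases to $\min_I\psi$. The right side of (6) therefore converges in law to the same expression with $\psi$ in place of $\Psi_t$. That expression is finite when both $[1,K-1]$ and $[1-K,-1]$ contain cuts at time 1. The probability of this tends to one as $K\to\infty$. Lemma 2 applies, and $W_{[ns]}$ converges along a subsequence to a Lévy process $Z$.

Now fix a nondegenerate compact interval $I$. The minimum of $\Psi_t$ on $I$ is at most its minimum over the points $t^\alpha x_k\in I$. By Lemma 1, it is at least the minimum over those points and the two adjacent ones. Since $Z$ is almost surely continuous at the ends of $I$, the differences $\min_I\Psi_t-\min_{I'}\Psi_t$ converge jointly in law to $\inf_IZ-\inf_{I'}Z$.

Taking $I'$ large shows that $\min_I\psi$ is almost surely finite. A lower semicontinuous function is determined by its minima on rational intervals. Hence $\psi$ has the law of the potential generated by $Z$, and the law of $Z$ does not depend on the subsequence.

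The identity $\Psi_{ct}(c^\alpha x)=c^{2\alpha-1}\Psi_t(x)$ now shows that $Z(c^\alpha\,\cdot)$ has the law of $c^{2\alpha-1}Z$. The process $Z$ is not deterministic, since otherwise $h_t$ would be a parabola. It is therefore strictly stable, with $1/\gamma=2-1/\alpha$. In particular $1/2<\gamma\le2$, and Bertoin's theorem leaves cases (i) and (ii).

*Sufficiency.* In these cases $Z$ generates a self-similar evolution, and only factorization needs proof. Fix $v<w$. By (4), a cut with $a<v$ and $b>w$ is a strict local minimum of $\psi(y)-vy$.

Take an independent Poisson process of rate $q$. Between each two consecutive Poisson points, mark the location of the minimum of $\psi(y)-vy$. For a Lévy process run up to an independent exponential time, the paths before and after the minimum, both measured from the minimum, are independent [15]. The remaining Poisson intervals are independent of these paths and of each other. So, seen from a typical marked point, the increments of $\psi$ on the two sides are independent.

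The intensity of marked cuts in $\{a<v\}\times\{b>w\}$ is therefore a product measure. As $q\to\infty$, each strict local minimum is marked with probability tending to one. The rectangle has finite mass by (5), so dominated convergence gives the claim. ∎

## V. THE LONG TIME LIMIT

We turn to discrete gases with i.i.d. pairs $(m_j,p_j)$, which by the Proposition are all the factorized discrete gases of finite number density. We choose units with $\mathbb Em=1$. Mass and momentum may be dependent. Let $(\sigma_n,S_n)$, $n\in\mathbb Z$, be the partial sums of the pairs.

In this section $\mathbb Ep=0$ and $S_n/B_n$ converges in law to $Z(1)$, where $Z$ is strictly stable of index $\gamma\in(1,2]$. The sequence $B_n$ is regularly varying of index $1/\gamma$. Define an integer mass scale $T=T(t)$, a velocity scale $\eta$ and a momentum scale $B$ by

$$
T^2\sim tB_T,\qquad \eta=T/t,\qquad B=T\eta .\tag{7}
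$$

Then $T$ is regularly varying of index $\alpha=\gamma/(2\gamma-1)$, and $\eta\to0$.

Let $\mu_k^t$ be $T$ times the density of $k$ consecutive aggregates, expressed in the variables $(M_j/T,V_j/\eta)$. It is a measure on $([0,\infty)\times\mathbb R)^k$. Let $\mu_k^Z$ and $Q^Z$ refer to the gas generated by $Z$ at time 1, and put

$$
\lambda=Q^Z(a<0<b),\qquad r=\sum_{n\ge1}\frac{\mathbb P(S_n=0)}{n}.
$$

**Theorem 2.** *The measure $\mu_1^Z$ is finite and absolutely continuous, $0<\lambda<\infty$, and $r<\infty$. As $t\to\infty$,*

$$
\mu_1^t\longrightarrow\mu_1^Z+\lambda\,(e^r-1)\,\delta_{(0,0)}\tag{8}
$$

*weakly. If $r=0$, then $\mu_k^t\to\mu_k^Z$ weakly for every $k$.*

If $p$ has no atoms, then $r=0$ and all the densities are universal. If $r>0$, a finite fraction of the aggregates is at rest and has mass negligible compared with $T$.

For example, unit masses with equally likely velocities $\pm1$ have $e^r=2$. The ratio of $\lambda$ to the total mass of $\mu_1^Z$ is then the ratio of Chernoff's density at zero, about $0.758$ [16], to Groeneboom's constant, about $2.108$ [14]. Roughly 26% of the aggregates are thus not described by (1), however long one waits.

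The proof uses three classical bounds:

$$
\mathbb E|S_n|\le CB_n,\qquad \mathbb P(|S_n|\le h)\le C\,\frac{1+h}{B_n},\qquad \sum_n\frac1n\,\mathbb P(\sigma_n\notin[n/2,2n])<\infty .\tag{9}
$$

The first two follow from convergence of moments and from the local limit theorems [17]. The third is due to Spitzer [18]. The second already gives $r<\infty$. Doob's inequality for the reversed martingale $S_k/k$, together with the invariance principle, shows that

$$
\sup_k\frac{|S_k|}{\eta\max(|k|,T)}\quad\text{is tight.}\tag{10}
$$

Large aggregates are handled by the next lemma, proved in Appendix A.

**Lemma 3.** *Let $Z$ be strictly stable of index in $(1,2]$, possibly with an added drift, and fix a time. Let $\psi_n$ be discrete potentials such that:*

*(a) almost surely, over each interval $[-K,K]$ with $K$ an integer, their graphs converge in Hausdorff distance to the closed graph of $Z$;*

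*(b) for each $A$, the probability that $\psi_n$ has cuts in both $[-K,-A]$ and $[A,K]$ tends to one as $n\to\infty$ and then $K\to\infty$.*

*Then, in probability and in any bounded region, each aggregate of $Z$ is the limit of exactly one aggregate of $\psi_n$, with convergence of its two cuts and its position. The masses of all other aggregates tend to zero. If $Z$ is a pure drift, all masses tend to zero.*

Small aggregates require bounds on the functions

$$
J_-(v)=\mathbb P(a<v),\qquad J_+(v)=\mathbb P(b>v),
$$

where $a$ and $b$ are the independent variables (4) at a typical cell boundary. These generalize the function $J_m$ of [3]. The following estimates are proved in Appendix B.

**Lemma 4.** *For every integer $A\ge1$ and all large $t$,*

$$
T\,J_-(A\eta)\,J_+(-A\eta)\le C_A,\tag{11}
$$

$$
T\,Q_t(a\ge A\eta\ \text{ or }\ b\le-A\eta)\le C\,\mathbb P\big(|u(0,t)|\ge(A-1)\eta\big),\tag{12}
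$$

*with $C$ independent of $A$.*

**Proof of Theorem 2**

Call an aggregate *large* if $M>\epsilon T$, where $\epsilon<1$. Otherwise call it *resting* if $P=0$ and *moving* if $P\ne0$. We write $o(1)$ for quantities that vanish as $t\to\infty$ and then $\epsilon\to0$.

*1. Large aggregates.* Rescale lengths by $T$ and the potential by $B$, so that time $t$ becomes time 1. The invariance principle and Skorokhod's representation give condition (a) of Lemma 3.

By (10), the finite values of the rescaled potential are bounded by $C(1+|y|)$, with $C$ tight. The minimizer in (3) is therefore within $O(1+\sqrt{|x|})$ of $x$. This gives condition (b), and also the tightness of $u(0,t)/\eta$.

At most $1+1/\epsilon$ large aggregates have their left cut in a unit interval. Convergence in probability thus gives convergence of means. Hence $\mu_1^t\to\mu_1^Z$ weakly on $\{M>\epsilon\}$, for all $\epsilon$ outside a countable set. Lemma 4 with $A=1$ bounds the total mass of $\mu_1^t$, so $\mu_1^Z$ is finite.

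*2. An upper bound.* Put $V=S_n/\sigma_n$ and

$$
F_n=\{S_i\ge V\sigma_i+\sigma_i(\sigma_n-\sigma_i)/2t,\quad 0<i<n\}.
$$

Given their masses and momenta, particles $1,\dots,n$ form exactly one aggregate with probability

$$
\mathbf 1_{F_n}\,J_-(V+\sigma_n/2t)\,J_+(V-\sigma_n/2t).\tag{13}
$$

On $F_n$ the walk lies strictly above its chord. At most one cyclic rearrangement of the steps has this property [18], so $\mathbb P(F_n\,|\,\sigma_n,S_n)\le1/n$. By (11), on the set $\{M\le A,\ |V|\le A\}$ we have

$$
\mu_1^t\le C_A\sum_n\frac1n\,\mathbb P\Big(\Big(\frac{\sigma_n}{T},\frac{S_n}{\eta\sigma_n}\Big)\in\cdot\Big).\tag{14}
$$

On compact subsets of $\{M>0\}$, the events $\sigma_n\notin[n/2,2n]$ contribute nothing in the limit, by (9) and dominated convergence. What remains is a Riemann sum converging to $M^{-1}dM\,\mathbb P(Z(M)/M\in dV)$. So $\mu_1^Z$ is absolutely continuous.

*3. Moving aggregates.* Apply (14) to $\{M\le\epsilon,\ 0<|V|\le A\}$. Each term tends to zero because $\eta\to0$. By (9), the $n$-th term is at most

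$$
\frac1n\,\mathbb P(\sigma_n\notin[n/2,2n])+\frac{C}{nB_n}+\frac{CA\eta}{B_n}\,\mathbf 1_{\{n\le2\epsilon T\}} .
$$

The first two parts are summable and do not depend on $t$. By regular variation, the sum of the third is asymptotically at most $CA\epsilon^{1-1/\gamma}$.

A moving aggregate with $|V|>A\eta$ is adjacent to a cut with $a\ge(A-1)\eta$ or $b\le-(A-1)\eta$. By (12) and the tightness of $u(0,t)/\eta$, these have arbitrarily small rescaled density when $A$ is large. Moving aggregates therefore have rescaled density $o(1)$.

*4. The case $r=0$.* There are no resting aggregates. The $k$-tuples containing an aggregate that is not large have rescaled density $o(1)$. Also, with probability $1-o(1)$, a given bounded region contains only large aggregates. Neighbours then converge to neighbours in Lemma 3, and the bounded counts of step 1 give $\mu_k^t\to\mu_k^Z$.

*5. Positivity of $\lambda$.* If $\lambda=0$, self-similarity shows that the Burgers potential generated by $Z$ has no local minimum at any given time. Letting $t\to0$ gives $Z(1)\ge\min(Z(0),Z(2))$ almost surely. This is false, since $Z(1)$ takes both signs.

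*6. Resting aggregates.* Let $D$ be their rescaled density, and let

$$
\Lambda=TQ_t(a<0<b)=TJ_-(0)J_+(0),
$$

which is bounded by (11). We derive two relations between $D$ and $\Lambda$.

Discard the cuts adjacent to a moving aggregate, or to a large one with $|Y^+|\le\epsilon T$ or $|Y^-|\le\epsilon T$. By steps 1–3, their rescaled density is $o(1)$. At any other cut:

- the left neighbour is either resting, with $-\epsilon\eta<a<0$, or large, with $|a|>\epsilon\eta$;
- the right neighbour is either resting, with $0<b<\epsilon\eta$, or large, with $|b|>\epsilon\eta$.

Since $a<b$, a resting right neighbour forces $a<0$. Thus

$$
D=TQ_t(a<0,\text{ right neighbour resting})+o(1),\qquad TQ_t(-\epsilon\eta<b\le0)=o(1).\tag{15}
$$

Consider next a retained cut whose right neighbour is large. Let $a^Z,b^Z$ be the values at the limiting cut in Lemma 3. They are almost surely nonzero by step 2, and $b/\eta\to b^Z$. Either the left neighbour converges to the left neighbour of the limiting cut, and then $a/\eta\to a^Z$, or it is resting with vanishing mass. In the second case $a<0$, and $a^Z\le0$ because the positions of aggregates are ordered.

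In both cases the conditions $a<0<b$ and $a^Z<0<b^Z$ eventually agree. Hence $TQ_t(a<0<b,\text{ right neighbour large})=\lambda+o(1)$, and the same holds for the left neighbour. It follows that

$$
\Lambda=\lambda+D+o(1),\qquad TQ_t(a<-\epsilon\eta,\ b>0)=\lambda+o(1).\tag{16}
$$

The independence of $a$ and $b$, with (15), (16) and $\lambda>0$, now gives

$$
\frac{J_+(-\epsilon\eta)}{J_+(0)}-1=\frac{Q_t(a<-\epsilon\eta,\ -\epsilon\eta<b\le0)}{Q_t(a<-\epsilon\eta,\ b>0)}=o(1).
$$

Computing the first quantity in (15) as in (13), we obtain

$$
D=TJ_-(0)\sum_n\mathbb E\big[J_+(-\sigma_n/2t);\ F_n,\ S_n=0,\ \sigma_n\le\epsilon T\big]+o(1)=\zeta\Lambda+o(1).
$$

Here dominated convergence gives $\zeta=\sum_n\mathbb P(S_1>0,\dots,S_{n-1}>0,\ S_n=0)$. By the Sparre Andersen identities [19], $\zeta=1-e^{-r}$. Together with (16) this yields $D=\lambda(e^r-1)+o(1)$, which proves (8). ∎

## VI. THE DOMAIN OF ATTRACTION OF THE AIRY SOLUTION

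We now drop all moment and tail assumptions on the momenta. The measure $\mu_1^t$ is defined as before, but with an arbitrary scale $T(t)$.

**Theorem 3.** *For an evolution starting from i.i.d. pairs with $\mathbb Em=1$, the following are equivalent.*

*(i) For some $T(t)\to\infty$ and some $\beta$, the mass marginal of $\mu_1^t$ converges vaguely on $(0,\infty)$ to $\nu_\beta(M)\,dM$.*

*(ii) For some $v$, the variable $\xi=p-vm$ has mean zero and is not identically zero, and $\mathbb E[\xi^2;|\xi|\le x]$ is slowly varying.*

*In that case $T\sim{\rm const}\cdot t^{2/3}$ if and only if $\mathbb E\xi^2<\infty$. The convergence holds weakly on $[0,\infty)$, and so includes the total number of aggregates, if and only if $\mathbb P(S_n=v\sigma_n)=0$ for all $n\ge1$.*

Condition (i) says nothing about velocities. The proof first recovers their scale from the ordering of the aggregates. It then excludes jumps of the limiting potential by means of the tail $\log\nu_\beta(M)\sim-\beta M^3/24$ found in [3,5].

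**Proof of Theorem 3**

Condition (ii) says that $\xi$ is centred and attracted to the Gaussian law [19]. A Galilean transformation leaves the masses unchanged, so Theorem 2 gives (i). The scale $T$ is determined asymptotically up to a constant factor, and $B_n\sim{\rm const}\cdot\sqrt n$ exactly when the variance is finite. The last two assertions therefore follow from (7) and (8).

Assume (i). Take $T$ to be an integer and put $\eta=T/t$, $B=T\eta$. The mass density equals 1 both before and after the limit. So the mass of the aggregate containing a given initial point, divided by $T$, converges in law to $M\nu_\beta(M)\,dM$.

*1. Velocities.* Let $n=KT$. Given $\epsilon$, choose $K$ so that, for large $t$, the aggregate of particle $j$ contains only particles $i$ with $|i-j|<n$, with probability at least $1-\epsilon$. On that event its velocity $V_{(j)}$ equals the velocity $\hat V_j$ computed from those $2n-1$ particles alone.

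The variables $\hat V_0$ and $\hat V_{2n}$ are independent and identically distributed. Aggregates do not cross. When both aggregates are confined as above, (2) therefore gives

$$
t(\hat V_0-\hat V_{2n})\le\sigma_{3n}-\sigma_{-n}.
$$

By symmetry and the law of large numbers, $\mathbb P(|\hat V_0-\hat V_{2n}|>5K\eta)\le5\epsilon$ for large $t$. Two independent copies of $V_{(0)}$ thus differ by more than $5K\eta$ with probability at most $7\epsilon$.

Let $v_t$ be a median of $V_{(0)}$. By the symmetrization inequality, $(V_{(0)}-v_t)/\eta$ is tight. We pass to the frame moving with velocity $v_t$ and put $W_k=(S_k-v_t\sigma_k)/B$.

*2. A Lévy limit.* In this frame, let $g(y)=h_t(y)-y^2/2t$. Then $g\le\psi$, with equality at the cuts.

On $[\sigma_{-n},\sigma_n]$, the slope of $h_t$ lies between the values of $X/t$ for the aggregates of particles $-n+1$ and $n$. For fixed $K$, both are $O(\eta)$ in probability, by (2) and step 1. So the oscillation of $g$ on this interval is $O(B)$ in probability.

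For large $K$, both halves of the interval contain a cut with probability close to one. The minima of $\psi$ on the two halves then lie between $\min g$ and $\max g$. Lemma 2 applies: every sequence of times tending to infinity has a subsequence along which $W_{[Ts]}$ converges to a Lévy process $Z$.

*3. Absence of jumps.* For an integer $x\ge2$, consider the event

$$
H:=Z(1)>6x^2,\qquad \sup_{1\le y\le2x}|Z(y)-H|<x^2 .
$$

On $[1,x]$, the function $Z(y)+y^2/2$ then exceeds $H-x^2$. Its chord between $0$ and $2x$ is at most $(H+3x^2)/2<H-x^2$ there. The inequality is strict, so it persists for the approximating walks, which eventually have no cut in $[1,x]$. By independence of increments,

$$
\mathbb P(Z(1)>6x^2)\ \mathbb P\Big(\sup_{[0,1]}|Z|<x/2\Big)^{2x}\le\int_{x-1}^\infty M\nu_\beta(M)\,dM .
$$

The reflected potential $\psi(-y)$ gives the same bound for $-Z(1)$. Hence $\mathbb P(|Z(1)|>6x^2)\le e^{-cx^3}$ for large $x$.

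An infinitely divisible law with nonzero Lévy measure satisfies $\mathbb P(|Z(1)|>h)\ge e^{-Ch\log h}$ for large $h$ [20]. So $Z$ is a Brownian motion with drift, possibly degenerate.

*4. Identification of the scales.* Condition (b) of Lemma 3 holds at time $t$, because the rescaled masses are tight. It then holds at time $t/2$ as well.

Applied at time $t$, the lemma shows that $Z$ has variance $1/\beta$. Any other positive variance would dilate the mass law, and zero variance would concentrate it at 0. Applied at time $t/2$, the lemma and Brownian scaling give

$$
T(t/2)/T(t)\to2^{-2/3},\qquad v_{t/2}-v_t=O(\eta).
$$

Both statements hold along a subsequence of every sequence, and hence as $t\to\infty$.

Along $t=2^i$, the ratio of successive values of $\eta$ tends to $2^{-1/3}$, and that of $B$ tends to $2^{1/3}$. Thus $v_t$ converges along these times to some $v$, with $v_t-v=O(\eta)$.

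Put $\xi=p-vm$. The sums $B^{-1}\sum_{j=1}^T\xi_j$ differ from $W_T$ by a bounded deterministic term and a term tending to zero in probability. They are tight, and all their limit laws are Gaussian with variance $1/\beta$. The normal convergence criterion [19] gives

$$
T\,\mathbb P(|\xi|>B)\to0,\qquad\liminf\ TB^{-2}\,\mathbb E[\xi^2;|\xi|\le B]\ge1/\beta .
$$

Successive values of $B$ have bounded ratios. Therefore $x^2\,\mathbb P(|\xi|>x)/\mathbb E[\xi^2;|\xi|\le x]\to0$ as $x\to\infty$, which is equivalent to slow variation of the truncated second moment. In particular $\xi$ is integrable. Its mean vanishes because $B/T\to0$. ∎

## VII. CONCLUDING COMMENTS

The exponent $2/3$ is the smallest one compatible with the closure of the hierarchy, and this property alone singles out the Airy solution.

It was suggested in [3] that factorization might emerge at long times from general initial conditions. In the form needed for the closure, Theorem 1 allows this only when the limiting self-similar evolution is generated by stable noise. It excludes every limit with $\alpha<2/3$, such as Kida's regime with $\alpha=1/2$ [22].

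The classification concerns evolutions of the gas. We have not shown that every formal solution of the reduced equations is realized by such an evolution. We have also not obtained closed formulae for $\mu_k^Z$ when $\gamma<2$, or the domains of attraction of the states with $\alpha>1$.

## APPENDIX A

**Proof of Lemma 2.** The variables $U^+$ and $U^-$ are independent. For large $n$ there is therefore a number $c_n$ with $\mathbb P(|U^+-c_n|>C)\le\epsilon$. It follows that $\mathbb P(|U^--c_n|>2C)\le2\epsilon$. Since $U^+-W_{Kn}$ has the law of $U^-$,

$$
\mathbb P(|W_{Kn}|>3C)\le3\epsilon .\tag{A1}
$$

For an independent copy $W'$, Lévy's inequality gives $\mathbb P(|W_n-W_n'|>6C)\le12\epsilon$. So $W_n-d_n$ is tight, where $d_n$ is a median of $W_n$.

Take the $K$ corresponding to $\epsilon=1/10$. Then $W_{Kn}-Kd_n$ is tight, and (A1) shows that $d_n$ is bounded. Hence $W_n$ is tight. For triangular arrays with i.i.d. rows, convergence of the row sums implies functional convergence to a Lévy process [21]. ∎

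**Proof of Lemma 3.** Let $\psi$ be generated by $Z$. We first show that, at a fixed time, $\psi(y)+y^2/2t$ almost surely touches $h_t$ only at its corners.

Suppose that it touches at a point $y$ inside a side. At earlier times a strictly convex function has been added, so $y$ is an exposed point of the minorant. It is thus a cut at all earlier rational times. At later times it lies strictly above the chord joining the ends of that side.

The time $t$ is therefore determined by $y$, and $y$ belongs to a countable set. The exceptional times are almost surely countable. By Fubini's theorem and self-similarity, a given time is almost surely not exceptional. A drift has no effect on this property.

By (a), the convex hulls of the graphs of $\psi_n+y^2/2t$ over $[-K,K]$ converge. Their lower boundaries converge uniformly on $[-A,A]$. By (b), these boundaries coincide there with the global minorants, with probability close to one.

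A limit of corners is a contact point, and hence a corner. Conversely, every limiting corner is approached by corners, since otherwise the limit would be linear near it. Each limiting side is thus the limit of one side, with convergent slope, and all other sides shrink to points.

For a pure drift the limiting minorant is strictly convex, so all sides shrink. ∎

## APPENDIX B

We prove Lemma 4. As in [3], the parabolic barrier is compared with linear ones and the Sparre Andersen theorem is used. Here the comparison must extend to the scale $T$ and be uniform in the slope. Constants do not depend on the slope or on $t$, which is assumed large.

**1. A uniform sum.** For an interval $I$, put

$$
\Sigma(I)=\sum_{n\ge1}\frac1n\,\mathbb E\big[e^{-\sigma_n/T};\ S_n/\sigma_n\in I\big].
$$

We claim that

$$
\Sigma(I)\le C\quad\text{for every interval $I$ of length }\eta .\tag{B1}
$$

By (9), we may restrict to $n/2\le\sigma_n\le2n$. The other bounds in (9) and Karamata's theorem give

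$$
\sum_{n\le N}\frac{\mathbb P(|S_n|\le hn)}n\le C\Big(1+\frac{hN}{B_N}\Big),\qquad \sum_{n>N}\frac{\mathbb P(|S_n|\ge hn)}n\le\frac{CB_N}{hN}.
$$

If $I\subset[-2\eta,2\eta]$, use the first bound with $N=T$ and $h=4\eta$. The remaining terms sum to at most $\sum_{n>T}e^{-n/2T}/n\le C$.

Otherwise $w={\rm dist}(0,I)\ge\eta$, and the event requires $wn/2\le|S_n|\le4wn$. If $w\le1$, use both bounds with $B_N/N$ comparable to $w$. If $w>1$, bound the first term by 1 and use the second bound with $N=1$. This proves (B1).

**2. Upper bounds.** Let $E_n(v)=\{S_k<v\sigma_k,\ 1\le k\le n\}$. Let $\tau$ be an independent exponential variable of mean $T$. Define $G_-(v)$ as the probability that $S_k<v\sigma_k$ for all $k\ge1$ with $\sigma_k\le\tau$. Define $G_+(v)$ with the opposite strict inequality.

Put $\chi=1-\mathbb Ee^{-m/T}\le1/T$. Apply the Sparre Andersen theorem [19] to the steps $p-vm$, weighted by $e^{-m/T}$. It gives

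$$
G_-(v)=\chi\sum_{n\ge0}\mathbb E[e^{-\sigma_n/T};E_n(v)]=\chi\,e^{\Sigma((-\infty,v))},\qquad G_+(v)=\chi\,e^{\Sigma((v,\infty))}.\tag{B2}
$$

Note also that $e^{\Sigma(\mathbb R)}=1/\chi$.

By (4), $J_-(v)$ is the probability that $S_k<v\sigma_k+\sigma_k^2/2t$ for all $k\ge1$. For $\sigma_k\le2T$, the last term is at most $\eta\sigma_k$. Since $\mathbb P(\tau\le2T)>1/2$, we get

$$
J_-(v)\le2G_-(v+\eta),\qquad J_+(v)\le2G_+(v-\eta).\tag{B3}
$$

For $v>0$, (B2) gives $G_-(v)G_+(-v)=\chi\,e^{\Sigma((-v,v))}$. With (B1) and (B3), this proves (11).

**3. A matching lower bound.** We show that $J_-(v)\ge cG_-(v)$ for $v\ge0$.

Let $g_n=\mathbb P(E_n(v))$. This sequence is nonincreasing, with $g_0=1$. The probability $\mathbb P(\sigma_n<n/2)$ decays exponentially, because the masses are positive. So (B2) gives

$$
G_-(v)\le\frac1T\sum_{n\ge0}\big[e^{-n/2T}g_n+\mathbb P(\sigma_n<n/2)\big]\le\frac CT\sum_{n<T}g_n .
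$$

We have $\inf_{n\ge1}\mathbb P(S_n<0)>0$, since each term is positive and the sequence tends to $\mathbb P(Z(1)<0)>0$. The recursive form of the Sparre Andersen identity then gives

$$
Tg_T=\sum_{n<T}g_n\,\mathbb P(S_{T-n}<v\sigma_{T-n})\ge c\sum_{n<T}g_n .
$$

Thus $g_T\ge cG_-(v)$ and $g_T\ge c/T$. The latter bound implies $\mathbb P(E_T(v),\ \sigma_T\ge T/2)\ge g_T/2$.

On this event, let $(\sigma',S')$ be the independent continuation of the walk after step $T$. The condition defining $J_-(v)$ holds provided that

$$
S_k'\le B/8+\sigma_k'^2/2t\quad\text{for all }k\ge1.\tag{B4}
$$

It remains to bound the probability of (B4) from below. For any fixed $K$, the probability that $\max_{k\le KT}S'_k\le B/8$ stays bounded away from zero, because $\mathbb P(\sup_{[0,K]}Z<1/8)>0$. Independently of this, (10) provides a constant $C_0$ such that, with probability at least $1/2$,

$$
S'_k-S'_{KT}\le C_0\eta k\quad\text{for all }k>KT .
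$$

With probability tending to one, $\sigma_k'\ge k/2$ for all such $k$, and then $\sigma_k'^2/2t\ge K\eta k/8$. Taking $K\ge8C_0$ gives the required lower bound.

**4. Tails.** Combining (B1)–(B3) with step 3, we obtain

$$
J_-(w+2\eta)\le2G_-(w+3\eta)\le CG_-(w)\le CJ_-(w),\qquad w\ge0 .
$$

For an integer $j\ge1$ and $w\in[(j-1)\eta,j\eta]$, it follows that

$$
Q_t\big(j\eta\le a<(j+1)\eta\big)\le J_-((j+1)\eta)\,J_+(j\eta)\le CJ_-(w)J_+(w).
$$

By (5), $tJ_-(w)J_+(w)$ is the probability density of $u(0,t)$. Average over $w$ and sum over $j\ge A$ to get

$$
TQ_t(a\ge A\eta)\le C\,\mathbb P\big(u(0,t)\ge(A-1)\eta\big).
$$

Reflection gives the corresponding bound for $b$, and hence (12). ∎
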